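\documentclass[a4paper,11pt]{article}

\usepackage[headinclude]{typearea}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{{\mathbb{E}}}
\newcommand{\N}{{\mathbb{N}}}
\renewcommand{\P}{{\mathbb{P}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cP}{{\cal P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Strong Solutions of SDEs with Singular Diffusion and a Drift that is Lipschitz Modulo the Noise}
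\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stochastic differential equations (SDEs) with degenerate diffusion coefficient are known to have unique strong solutions if the drift jumps along a smooth hypersurface transversal to the noise. The available theorems require the hypersurface and the size of the jump to be several times differentiable.

We replace these requirements by one condition. The diffusion coefficient $\sigma$ is locally Lipschitz and of arbitrary rank, the drift is locally bounded, and each of its distributional derivatives has the form $g_0+\dv(\sigma g)$ with locally bounded $g_0,g$. Then a canonical version of the drift gives a unique maximal local strong solution from every starting point. The condition contains It\^o's theorem and the Zvonkin--Veretennikov theorem for Lipschitz $\sigma$ as its two extreme cases.

In particular, the drift may jump along finitely many transversal Lipschitz hypersurfaces, which may intersect and move measurably in time, and it may depend in a merely measurable way on $C^{1,1}$ coordinates in which the noise is non-degenerate. An example shows that ``Lipschitz hypersurface'' cannot be weakened to ``H\"older hypersurface''.
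\end{abstract}

\section{Introduction}
\label{sec:Introduction}

Consider the $d$-dimensional stochastic differential equation (SDE)
\begin{equation}\label{eq:SDE}
dX_t=\mu(t,X_t)\,dt+\sigma(t,X_t)\,dW_t\,,\qquad X_0=x_0\,,\quad t\in[0,T]\,,
\end{equation}
driven by an $m$-dimensional Brownian motion. Throughout, $\sigma$ is locally Lipschitz in $x$ and may have any rank. If $\mu$ is locally Lipschitz too, It\^o's theorem provides a unique maximal local strong solution. We ask how much of this regularity of $\mu$ can be traded for the noise that is present.

For bounded, Lipschitz and uniformly elliptic $\sigma$ the answer is due to Zvonkin \cite{Z74} and Veretennikov \cite{V81}: a bounded measurable drift suffices. In \cite{V84} only one block of coordinates has to be elliptic. The drift may be measurable in this block, but the coefficients need two bounded derivatives in the other variables.

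Leobacher, Sz\"olgyenyi and Thonhauser \cite{LST} treated a drift that jumps along a hypersurface $\{f=0\}$ on which $\sigma^\top\nabla f\neq0$. They assume $f\in C^{3,5}$ and coefficients that are (piecewise) of class $C^{1,3}$. Their result was extended to time-dependent equations in \cite{SS16} and to piecewise Lipschitz drifts in \cite{LS17}. The most general theorem of this kind that we know is due to M\"uller-Gronbach, Rauh\"ogger and Yaroslavtseva \cite[Theorem 1]{MRY}. There $\sigma$ is Lipschitz, and $\mu$ is piecewise Lipschitz off an orientable $C^4$ hypersurface of positive reach whose normal $n$ satisfies $\inf|\sigma^\top n|>0$. Moreover, $n$ and
\begin{equation}\label{eq:alpha}
\alpha=\frac{\text{jump of }\mu}{2|\sigma^\top n|^2}
\end{equation}
are $C^3$ with bounded derivatives. All these papers remove the jump by a change of variables. This is what makes smoothness necessary, and it excludes corners and crossings.

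Degenerate equations with irregular drift have also been approached in other ways. Under H\"ormander-type conditions, suitably H\"older continuous drifts are admissible \cite{CdR,WZ}. For Sobolev coefficients there are results for almost every starting point, or among solutions with suitable densities \cite{LBL,CJ,Grube}. These results, like those on unbounded drifts in the elliptic case \cite{KR}, neither contain ours nor follow from them.

That the geometry of the discontinuity matters is shown by the system
\begin{equation}\label{eq:cusp}
dX^1_t=dW_t\,,\qquad dX^2_t=1_{\{0<X^1_t\le|X^2_t|^\gamma\}}\,dt\,,\qquad X_0=(0,0)\,.
\end{equation}
Its drift jumps along two curves, both transversal to the noise. Since the curves meet, the theorems above do not apply for any $\gamma>0$. We will see in Section \ref{sec:Example} that the solution is unique if and only if $\gamma\ge1$.\\

Our aim is a single condition that covers the Lipschitz case, the elliptic case and transversal jumps alike. It reads
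\begin{equation}\label{eq:H}
\Big|\int\mu(t,x)\,\partial_k\varphi(x)\,dx\Big|\le K\int\big(|\varphi(x)|+|\sigma(t,x)^\top\nabla\varphi(x)|\big)\,dx
\end{equation}
for $k=1,\dots,d$ and all test functions $\varphi$, and it is needed only locally. For $\sigma=0$ it says that $\mu$ is Lipschitz. For uniformly elliptic $\sigma$ it holds for every bounded $\mu$.

The main result, Theorem \ref{thm:main}, states that \eqref{eq:H} implies strong existence and pathwise uniqueness for every starting point and among all solutions. As a degenerate process can stay in a Lebesgue null set, the theorem concerns a canonical version of $\mu$, which we construct. Theorem \ref{thm:geom} turns this into explicit hypotheses on a pointwise given drift. Compared with \cite{LST,LS17,MRY} and \cite{V84}, we gain the following.
\begin{enumerate}
\item One smooth hypersurface is replaced by locally finitely many Lipschitz hypersurfaces, which may intersect. This regularity is optimal in the H\"older scale.
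\item No regularity of the jump is assumed beyond the piecewise Lipschitz property.
\item The drift may in addition be a merely measurable function of $F(t,x)$, where $F$ is $C^{1,1}$ in $x$ and $DF\,\sigma$ has full row rank. In the setting of \cite{V84}, Lipschitz continuity thus replaces the two derivatives.
\item All data, including the hypersurfaces, need only be measurable in time.
\item Along a $C^{1,1}$ hypersurface the noise may become tangential, as long as $\alpha$ in \eqref{eq:alpha} stays locally bounded (Example \ref{ex:tangent}).
\end{enumerate}

The proof uses no change of variables. It combines three techniques, each known in other settings. Averages of the drift along a path are controlled by freezing the diffusion coefficient for a short time, as in Fournier and Printems \cite{FP} and Debussche and Romito \cite{DR}. Flows of mollified equations are controlled by energy estimates for moments of their derivatives. This method goes back to Beck, Flandoli, Gubinelli and Maurelli \cite{BFGM} and was developed for elliptic multiplicative noise by Luo and Zhao \cite{LZ}; the degenerate energy $\int|\sigma^\top\nabla u|^2$ is used in \cite{LBL}. Finally, an arbitrary solution is compared with a H\"older continuous flow, following Shaposhnikov's adaptation \cite{Sh} of an idea of van Kampen. Our observation is that \eqref{eq:H} can take the place of ellipticity in the first two steps.\\

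Section \ref{sec:First} contains the definitions, the averaging estimate, and the statement of the flow estimate, which is proved in Appendix \ref{sec:app}. The existence and uniqueness theorems are in Section \ref{sec:Result}. Section \ref{sec:Example} gives applications and the counterexample.

\section{Definitions and first results}
\label{sec:First}

All filtrations satisfy the usual conditions, $W$ is an $m$-dimensional $(\cF_t)$-Brownian motion, and $x_0$ is $\cF_0$-measurable. We write $\E_s=\E(\,\cdot\,|\cF_s)$, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $|\cdot|$ for Euclidean norms, and $B_R=B_R(0)$ for open balls. Derivatives and convolutions act on $x$ unless stated otherwise. For a kernel $\kappa\in C_c^\infty(B_1)$ let $\kappa_\delta=\delta^{-d}\kappa(\cdot/\delta)$. We fix $0\le\rho\in C_c^\infty(B_1)$ with $\int\rho=1$ and denote the mollification of a coefficient $\nu(t,x)$ by $\nu_\delta=\nu*\rho_\delta$. Constants $C$ may depend on $d,m,T$, the kernels, and the bounds and supports occurring in the hypotheses, but never on mollification parameters or step sizes.

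\begin{definition}
A \emph{local solution} of \eqref{eq:SDE} consists of a stopping time $\zeta\le T$ and an adapted process $X$ that is continuous and satisfies \eqref{eq:SDE} on $[0,\zeta)$. It is \emph{maximal} if $\limsup_{t\uparrow\zeta}|X_t|=\infty$ on $\{\zeta<T\}$, and \emph{global} if $\zeta=T$ and $X$ extends continuously to $[0,T]$.

We say that \eqref{eq:SDE} has a \emph{unique maximal local solution} if the following holds on every stochastic basis: there is a maximal local solution adapted to the augmented filtration of $x_0$ and $W$, and every local solution is a restriction of it.
\end{definition}

\begin{definition}
Let $O\subseteq\R^d$ be open. A locally bounded Borel function $\nu$ on $[0,T]\times\R^d$ is \emph{Lipschitz modulo $\sigma$ on $O$}, with constant $K$, if for almost every $t$ inequality \eqref{eq:H} holds with $\nu$ in place of $\mu$ for all $k$ and all $\varphi\in C_c^\infty(O)$.
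\end{definition}

\begin{assumption}\label{ass:main}
The maps $\mu\colon[0,T]\times\R^d\to\R^d$ and $\sigma\colon[0,T]\times\R^d\to\R^{d\times m}$ are Borel, and for every $R$:
\begin{enumerate}
\item[(i)] $\sigma(t,\cdot)$ is bounded and Lipschitz on $B_R$, uniformly in $t$;
\item[(ii)] $\mu$ is bounded on $[0,T]\times B_R$ and Lipschitz modulo $\sigma$ on $B_R$.
\end{enumerate}
\end{assumption}

Let $\nu$ be Lipschitz modulo $\sigma$ on $O$ and $\chi\in C_c^\infty(O)$. Testing with $\chi\varphi$ shows that $\chi\nu$ is Lipschitz modulo $\tilde\sigma$ on $\R^d$ for every $\tilde\sigma$ that agrees with $\sigma$ on $\supp\chi$. We speak of the \emph{compact case} if Assumption \ref{ass:main} holds and $\mu,\sigma$ vanish outside a ball. Then $\mu$ is Lipschitz modulo $\sigma$ on $\R^d$. Choose $\chi_R\in C_c^\infty(B_{R+2})$ with $\chi_R=1$ on $B_{R+1}$. Under Assumption \ref{ass:main} the truncations
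\begin{equation}\label{eq:trunc}
\mu^{(R)}=\chi_R\,\mu\,,\qquad\sigma^{(R)}=\chi_{R+1}\,\sigma
\end{equation}
belong to the compact case.

Condition \eqref{eq:H} does not see Lebesgue null sets, whereas \eqref{eq:SDE} may. The next definition singles out the right versions of $\mu$.

\begin{definition}\label{def:precise}
A \emph{$\sigma$-process} is a process, on any stochastic basis, of the form
\[
Z_t=Z_0+\int_0^ta_r\,dr+\int_0^t\sigma(r,Z_r)\,dW_r\,,\qquad t\in[0,T]\,,
\]
with a bounded progressively measurable drift $a$. A \emph{stopped $\sigma$-process} $(Z,\zeta)$ satisfies this equation up to a stopping time $\zeta\le T$ and stays in a deterministic ball on $[0,\zeta)$.

A Borel set $N\subseteq[0,T]\times\R^d$ is \emph{negligible} if $\int_0^\zeta1_N(t,Z_t)\,dt=0$ a.s.\ for every stopped $\sigma$-process. A locally bounded Borel function $\nu$ is \emph{precise} if for every stopped $\sigma$-process
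\[
1_{\{t<\zeta\}}\nu_\delta(t,Z_t)\longrightarrow1_{\{t<\zeta\}}\nu(t,Z_t)\quad\text{weakly in }L^2([0,T]\times\Omega)\text{ as }\delta\to0\,.
\]
\end{definition}

For example, $\nu$ is precise if it is continuous in $x$ outside a negligible set. A stopped $\sigma$-process in $B_R$ extends to a $\sigma^{(R)}$-process on $[0,T]$: continue it after $\zeta$ with zero drift.

In the next two lemmas $\sigma$ is bounded and Lipschitz in $x$, uniformly in $t$, and $\nu$ is a bounded real function that is Lipschitz modulo $\sigma$ on $\R^d$. The first one is a commutator estimate in the spirit of DiPerna and Lions \cite{DL}.

\begin{lemma}\label{lem:comm}
Let $\kappa\in C_c^\infty(B_1)$. For all $t$ outside a null set, all $k$ and all $\delta\in(0,1]$ there is a smooth $G\colon\R^d\to\R^m$ with $|G|\le C$ such that, for all $x\in\R^d$ and all constant matrices $\Sigma\in\R^{d\times m}$,
\[
\big|\partial_k(\nu*\kappa_\delta)(t,x)-\dv(\Sigma G)(x)\big|\le C\Big(1+\frac{|\sigma(t,x)-\Sigma|}{\delta}\Big)\,.
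\]
\end{lemma}

\begin{proof}
Fix $t$ for which \eqref{eq:H} holds and drop it from the notation. The functional $(\varphi,\sigma^\top\nabla\varphi)\mapsto\int\nu\,\partial_k\varphi$ is bounded on a subspace of $L^1(\R^d)\times L^1(\R^d;\R^m)$. By the Hahn--Banach theorem there are $g_0,g$, bounded by $K$, with
\[
\int\nu\,\partial_k\varphi=\int\big(g_0\varphi+\sigma g\cdot\nabla\varphi\big)\,.
\]
Take $\varphi=\kappa_\delta(x-\cdot)$ and $G=g*\kappa_\delta$. Then
\[
\partial_k(\nu*\kappa_\delta)(x)-\dv(\Sigma G)(x)=-(g_0*\kappa_\delta)(x)+\int(\sigma(y)-\Sigma)g(y)\cdot\nabla\kappa_\delta(x-y)\,dy\,.
\]
In the last integral $|\sigma(y)-\Sigma|\le C\delta+|\sigma(x)-\Sigma|$, and $\int|\nabla\kappa_\delta|\le C/\delta$.
\end{proof}

\begin{lemma}[Averaging]\label{lem:avg}
Let $Z$ be a $\sigma$-process, $0<\delta\le\eta\le1$, $0\le s\le t\le T$, and let $\zeta$ be a stopping time. Put $\Psi_r=\nu_\eta(r,Z_r)-\nu_\delta(r,Z_r)$. Then
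\begin{align}
\Big|\E_s\int_s^t\Psi_r\,dr\Big|&\le C\eta^{1/4}\big(t-s+\eta^{4/3}\big)\,,\label{eq:avg1}\\
\Big\|\int_s^t1_{\{r\ge\zeta\}}\Psi_r\,dr\Big\|_2+\Big\|\int_s^t1_{\{r<\zeta\}}\Psi_r\,dr\Big\|_2&\le C\eta^{1/8}\big(t-s+\eta^{4/3}\big)\,.\label{eq:avg2}
\end{align}
Here $C$ depends on $Z$ only through the bound on its drift, and on $\nu$ only through $\sup|\nu|$ and $K$.

As $\delta\to0$, $\nu_\delta(r,Z_r)$ converges weakly in $L^2([0,T]\times\Omega)$ to a bounded progressively measurable process $\nu[Z]_r$. Both estimates remain true with $\nu[Z]_r$ in place of $\nu_\delta(r,Z_r)$.
\end{lemma}

\begin{proof}
For $\eps\in(0,1]$ let $\psi=\frac{\partial}{\partial\eps}\nu_\eps$. With $\kappa^k(z)=z_k\rho(z)$ we have
\[
\psi=-\sum_k\partial_k(\nu*\kappa^k_\eps)\,,\qquad|\nabla\psi|\le C\eps^{-2}\,.
\]
Put $\theta=\eps^{4/3}$ and suppose first that $t-s\le\theta$. Since $\E_s|Z_u-Z_s|^2\le C(u-s)$ and $\sigma$ is Lipschitz,
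\begin{equation}\label{eq:freeze}
\E_s\Big|Z_r-Z_s-\int_s^r\sigma(u,Z_s)\,dW_u\Big|\le C(r-s)\,.
\end{equation}
For $z\in\R^d$ let $\Gamma_r$ be a centered Gaussian vector with covariance
\[
Q_r=\theta^2I+\int_s^r(\sigma\sigma^\top)(u,z)\,du\,.
\]
It has the law of $\int_s^r\sigma(u,z)\,dW_u$ plus an independent Gaussian vector of size $\theta$. Hence \eqref{eq:freeze} gives, for $r\in[s,t]$,
\[
\Big|\E_s\psi(r,Z_r)-\big(\E\psi(r,z+\Gamma_r)\big)\big|_{z=Z_s}\Big|\le C\theta\eps^{-2}\,.
\]
Fix $z$ and a non-exceptional $r$, and apply Lemma \ref{lem:comm} to the kernels $\kappa^k$ with $\Sigma=\sigma(r,z)$. As $\E|\Gamma_r|\le C\theta^{1/2}$, there is a smooth $G$ with $|G|\le C$ and
\[
|\E\psi(r,z+\Gamma_r)|\le C\big(1+\theta^{1/2}\eps^{-1}\big)+|\E\dv(\Sigma G)(z+\Gamma_r)|\,.
\]
By Gaussian integration by parts the last term equals $|\E\,G(z+\Gamma_r)\cdot\Sigma^\top Q_r^{-1}\Gamma_r|$. For almost every $r$ this is at most
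\[
C\big(\tr(Q_r^{-1}\Sigma\Sigma^\top)\big)^{1/2}=C\Big(\frac{d}{dr}\log\det Q_r\Big)^{1/2}\,.
\]
Now $\log\det Q_t-\log\det Q_s\le d\log(1+C/\theta)$. Integrating in $r$ and using the Cauchy--Schwarz inequality, we obtain
\[
\Big|\E_s\int_s^t\psi(r,Z_r)\,dr\Big|\le C\theta\big(\theta\eps^{-2}+1+\theta^{1/2}\eps^{-1}\big)+C\sqrt{\theta\log(1+C/\theta)}\le C\theta\eps^{-3/4}\,.
\]
A general interval $[s,t]$ is the union of at most $1+(t-s)/\theta$ intervals of length at most $\theta$. For it the bound becomes $C\eps^{-3/4}(t-s+\eps^{4/3})$. Integration over $\eps\in(\delta,\eta)$ yields \eqref{eq:avg1}.

Since $\Psi$ is bounded, \eqref{eq:avg1} implies
\[
\E\Big(\int_s^t1_{\{r\ge\zeta\}}\Psi_r\,dr\Big)^2=2\E\int_s^t1_{\{r\ge\zeta\}}\Psi_r\Big(\E_r\int_r^t\Psi_u\,du\Big)dr\le C\eta^{1/4}\big(t-s+\eta^{4/3}\big)^2\,.
\]
This bounds the first term in \eqref{eq:avg2}. The second follows by subtracting from the case $\zeta=0$.

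By \eqref{eq:avg2}, $\int_0^t\nu_\delta(r,Z_r)\,dr$ is Cauchy in $L^2(\Omega)$ for every $t$. The integrands are uniformly bounded, and the functions $1_{[0,t]}(r)Y(\omega)$ with $Y\in L^2(\Omega)$ span a dense subspace of $L^2([0,T]\times\Omega)$. So the integrands converge weakly. Boundedness, progressive measurability and both estimates define closed convex sets, and therefore pass to the weak limit.
\end{proof}

\begin{lemma}\label{lem:version}
Under Assumption \ref{ass:main} there is a precise function $\mu^*$ with $\mu^*(t,\cdot)=\mu(t,\cdot)$ almost everywhere, for every $t$. In the compact case $|\mu^*|\le\sup|\mu|$, and for every $\sigma$-process $\mu^*(t,Z_t)=\mu[Z]_t$ almost everywhere on $[0,T]\times\Omega$.
\end{lemma}

\begin{proof}
We begin with the compact case. For $n\in\N$ put $h=1/n$, $\eta=h^{3/4}$ and
\[
M_n(s,x)=\frac1h\int_s^{(s+h)\wedge T}\E\,\mu_\eta\Big(r,x+\int_s^r\sigma(u,x)\,dW_u\Big)dr\,.
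\]
Define $\mu^*(s,x)=\lim_{\delta\to0}\mu_\delta(s,x)$ if this limit exists. Otherwise let $\mu^*(s,x)=\lim_nM_n(s,x)$ if that limit exists, and $\mu^*(s,x)=0$ in the remaining case. This is a Borel function bounded by $\sup|\mu|$, and it equals $\mu(s,\cdot)$ at the Lebesgue points of $\mu(s,\cdot)$.

Let $Z$ be a $\sigma$-process and $s+h\le T$. From \eqref{eq:avg1}, \eqref{eq:freeze} and $|\nabla\mu_\eta|\le C/\eta$ we get
\[
\Big|\E_s\,\frac1h\int_s^{s+h}\mu[Z]_r\,dr-M_n(s,Z_s)\Big|\le C\big(\eta^{1/4}+h/\eta\big)\,.
\]
For almost every $s$ the average of $\mu[Z]$ tends to $\mu[Z]_s$ a.s., by Lebesgue's differentiation theorem and Fubini's theorem. Conditional dominated convergence gives $M_n(s,Z_s)\to\mu[Z]_s$ a.s. On the set where $\mu_\delta(s,Z_s)$ converges pointwise, its limit agrees a.e.\ with the weak limit $\mu[Z]_s$. Thus $\mu^*(s,Z_s)=\mu[Z]_s$ a.e.

In general, apply this to the truncations \eqref{eq:trunc}. For $|x|\le R$ the value $(\mu^{(R)})^*(s,x)$ does not change when $R$ is increased. Indeed, $\mu^{(R)}_\delta(s,x)$ is unchanged for $\delta\le1$, and $M_n(s,x)$ changes by $O(h)$, because the Gaussian vector in its definition leaves $B_{R+1/2}$ with probability $O(h)$. So these functions define one function $\mu^*$. It is precise, since every stopped $\sigma$-process extends to a $\sigma^{(R)}$-process for some $R$.
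\end{proof}

The following lemma is how we will check that a given function is precise.

\begin{lemma}\label{lem:closure}
Let $\sigma$ satisfy Assumption \ref{ass:main} (i). Let $\nu$ and $\nu^j$, $j\in\N$, be uniformly bounded real Borel functions vanishing outside a fixed ball. Suppose that the $\nu^j$ are continuous in $x$ and Lipschitz modulo $\sigma$ on $\R^d$ with a common constant, and that $\nu^j\to\nu$ Lebesgue-a.e. Then $\nu$ is Lipschitz modulo $\sigma$ on $\R^d$. Moreover:
\begin{enumerate}
\item[(a)] if in addition $\nu^j\to\nu$ outside a negligible set, then $\nu$ is precise;
\item[(b)] if $\nu^j\ge0$ and $\nu=0$, then $\{\liminf_j\nu^j>0\}$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
Inequality \eqref{eq:H} passes to the limit by dominated convergence. Given a stopped $\sigma$-process, we replace $\sigma$ by $\sigma^{(R)}$ for large $R$ and extend $Z$ to $[0,T]$. Continuity gives $\nu^j[Z]_r=\nu^j(r,Z_r)$. So by \eqref{eq:avg2}, uniformly in $j$,
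\[
\Big\|\int_0^t\big(\nu^j(r,Z_r)-\nu[Z]_r\big)dr\Big\|_2\le C\eta^{1/8}+\Big\|\int_0^t(\nu^j_\eta-\nu_\eta)(r,Z_r)\,dr\Big\|_2\,.
\]
For fixed $\eta$ and almost every $r$ we have $\nu^j_\eta(r,\cdot)\to\nu_\eta(r,\cdot)$ everywhere. Letting $j\to\infty$ and then $\eta\to0$, we find that $\nu^j(r,Z_r)\to\nu[Z]_r$ weakly in $L^2([0,T]\times\Omega)$. In case (a) the same sequence tends to $\nu(r,Z_r)$ a.e.\ on $\{r<\zeta\}$, which identifies $\nu[Z]$ there. In case (b) we have $\nu[Z]=0$, and Fatou's lemma applies.
\end{proof}

The last ingredient concerns the mollified equation
\begin{equation}\label{eq:moll}
dX^\delta_t=\mu_\delta(t,X^\delta_t)\,dt+\sigma(t,X^\delta_t)\,dW_t\,.
\end{equation}
In the compact case its coefficients are Lipschitz. We write $X^\delta_{s,t}(x)$ for the solution started from $x$ at time $s$, and $X^\delta_t=X^\delta_{0,t}(x_0)$.

\begin{theorem}[Flow estimate]\label{thm:flow}
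In the compact case, for every $\gamma\in(0,1)$ there is a constant $C$ such that for all $\delta\in(0,1]$, $0\le s\le t\le T$ and $x,y\in\R^d$,
\[
\|X^\delta_{s,t}(x)-X^\delta_{s,t}(y)\|_2\le C\big(|x-y|^\gamma+|x-y|\big)\,.
\]
\end{theorem}

The proof, which uses only Lemma \ref{lem:comm}, is given in Appendix \ref{sec:app}.

\section{Main result}
\label{sec:Result}

\begin{theorem}\label{thm:compact}
In the compact case, equation \eqref{eq:SDE} with drift $\mu^*$ has a global solution $X$ adapted to the augmented filtration of $x_0$ and $W$, and
\[
\sup_{t\le T}\|X_t-X^\delta_t\|_2\le C\delta^{1/16}\,,\qquad\delta\in(0,1]\,.
\]
Every process that solves this equation up to a stopping time agrees with $X$ up to that time.
\end{theorem}

\begin{proof}
\underline{Step 1: a comparison estimate.} Let $0<\delta\le h\le1$ and let $\zeta$ be a stopping time. Let $Z$ be a $\sigma$-process with $Z_0=x_0$ and drift
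\[
a_r=1_{\{r<\zeta\}}\mu^*(r,Z_r)+1_{\{r\ge\zeta\}}\mu_\delta(r,Z_r)\,.
\]
We claim that
\begin{equation}\label{eq:compare}
\|Z_t-X^h_t\|_2\le Ch^{1/16}\,,\qquad t\le T\,.
\end{equation}
Put $\eta=h^{3/4}$, $t_k=kh$ and $N=\lfloor t/h\rfloor$. For $k\le N$ let $Y^k_r=X^h_{t_k,r}(Z_{t_k})$ for $r\ge t_k$, and $Y^k_r=Z_r$ for $r<t_k$. This is a $\sigma$-process, and $Y^0=X^h$. The processes $Z$ and $Y^k$ have bounded drifts and the same Lipschitz diffusion coefficient. By Gronwall's lemma,
\begin{equation}\label{eq:crude}
\|Z_r-Y^k_r\|_2\le Ch\,,\qquad t_k\le r\le t_{k+1}\wedge T\,.
\end{equation}
For $k<N$ we split the local error $D_k=Z_{t_{k+1}}-Y^k_{t_{k+1}}$ as follows, all integrals being over $[t_k,t_{k+1}]$:
\begin{align*}
D_k={}&\int\big(a_r-\mu_\eta(r,Z_r)\big)dr+\int(\mu_\eta-\mu_h)(r,Y^k_r)\,dr\\
&+\int\big(\mu_\eta(r,Z_r)-\mu_\eta(r,Y^k_r)\big)dr+\int\big(\sigma(r,Z_r)-\sigma(r,Y^k_r)\big)dW_r\,.
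\end{align*}
By \eqref{eq:avg2} and Lemma \ref{lem:version}, the first two terms have $L^2$ norm at most $C\eta^{1/8}h=Ch^{35/32}$. By \eqref{eq:crude}, the last two have norm at most $Ch^2/\eta=Ch^{5/4}$ and $Ch^{3/2}$. Hence $\|D_k\|_2\le Ch^{35/32}$.

After time $t_{k+1}$ both $Y^k$ and $Y^{k+1}$ solve \eqref{eq:moll} with parameter $h$, and their values at $t_{k+1}$ differ by $D_k$. Condition on $\cF_{t_{k+1}}$ and apply Theorem \ref{thm:flow} with $\gamma=34/35$. With Jensen's inequality,
\[
\|Y^{k+1}_t-Y^k_t\|_2\le C\big(\|D_k\|_2^\gamma+\|D_k\|_2\big)\le Ch^{17/16}\,.
\]
Summing over $k<N\le T/h$ and using \eqref{eq:crude} for $Z_t-Y^N_t$ proves \eqref{eq:compare}.\\

\underline{Step 2: existence.} With $\zeta=0$, \eqref{eq:compare} reads $\|X^\delta_t-X^h_t\|_2\le Ch^{1/16}$ for $\delta\le h$. So the stochastic integrals in \eqref{eq:moll} converge in $L^2(\Omega;C([0,T]))$ as $\delta\to0$. The drift terms $A^\delta_t=\int_0^t\mu_\delta(r,X^\delta_r)\,dr$ then converge in $L^2(\Omega)$ for each $t$. They are uniformly Lipschitz in $t$, so they too converge in $L^2(\Omega;C([0,T]))$, to an adapted Lipschitz process $A$. Thus $X^\delta$ converges at the stated rate to the $\sigma$-process
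\[
X_t=x_0+A_t+\int_0^t\sigma(r,X_r)\,dW_r\,,
\]
which is adapted to the augmented filtration of $x_0$ and $W$. By \eqref{eq:avg2},
\[
\Big\|A^\delta_t-\int_0^t\mu_\eta(r,X^\delta_r)\,dr\Big\|_2\le C\eta^{1/8}\qquad\text{for }\delta\le\eta\,.
\]
Let $\delta\to0$ and then $\eta\to0$. This gives $A_t=\int_0^t\mu[X]_r\,dr=\int_0^t\mu^*(r,X_r)\,dr$.\\

\underline{Step 3: uniqueness.} Let $\bar X$ solve the equation up to $\zeta$. Continue it after $\zeta$ by solving the Lipschitz equation \eqref{eq:moll}. The resulting process is of the type considered in Step 1, with $h=\delta$. Hence $\|1_{\{t\le\zeta\}}(\bar X_t-X^\delta_t)\|_2\le C\delta^{1/16}$. Letting $\delta\to0$ and using continuity of paths, we get $\bar X=X$ on $[0,\zeta]$.
\end{proof}

We can now remove the restriction to compact supports.

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass:main} hold. Then $\mu$ has a precise version. If $\mu$ is precise, then \eqref{eq:SDE} has a unique maximal local solution, and all precise versions lead to the same solution.
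\end{theorem}

\begin{proof}
The first assertion is Lemma \ref{lem:version}. Let $\mu$ be precise. Let $X^{(R)}$ be the solution from Theorem \ref{thm:compact} for the truncations \eqref{eq:trunc}, and put $\zeta_R=T\wedge\inf\{t:|X^{(R)}_t|\ge R\}$.

Stopped $\sigma$-processes in $B_R$ and stopped $\sigma^{(R)}$-processes in $B_R$ are the same thing. Along such a process $\mu=(\mu^{(R)})^*$ a.e.\ before the stopping time, because both are the weak limit of $\mu_\delta$. So the process solves \eqref{eq:SDE} if and only if it solves the truncated equation. Consequently $X^{(R)}$ solves \eqref{eq:SDE} up to $\zeta_R$, and every local solution of \eqref{eq:SDE} agrees with $X^{(R)}$ until it leaves $B_R$.

In particular $X^{(R+1)}=X^{(R)}$ on $[0,\zeta_R]$, and these processes define a local solution $X$ up to $\zeta=\lim_R\zeta_R$. On $\{\zeta<T\}$ we have $|X_{\zeta_R}|\ge R$ for all $R$, so $X$ is maximal. Any local solution $(\bar X,\bar\zeta)$ agrees with $X$ on $[0,\zeta\wedge\bar\zeta)$. Moreover $\bar\zeta\le\zeta$, since otherwise $\bar X$ would be continuous and unbounded on $[0,\zeta]$. Finally, the construction of $X$ does not depend on the version of $\mu$.
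\end{proof}

The usual growth condition rules out explosion.

\begin{theorem}\label{thm:global}
Let Assumption \ref{ass:main} hold, let $\mu$ be precise, and suppose that $2x\cdot\mu(t,x)+|\sigma(t,x)|^2\le D(1+|x|^2)$ for a constant $D\ge0$. Then the solution of \eqref{eq:SDE} is global.
\end{theorem}

\begin{proof}
By It\^o's formula, $1_{\{|x_0|\le n\}}e^{-Dt}(1+|X_t|^2)$ stopped at $\zeta_R$ is a supermartingale. Therefore
\[
\P\big(|x_0|\le n,\ |X^{(R)}_{\zeta_R}|\ge R\big)\le e^{DT}\,\frac{1+n^2}{1+R^2}\,.
\]
So almost surely there is an $R$ such that $X^{(R)}$ stays in $B_R$ on all of $[0,T]$.
\end{proof}

We turn to explicit hypotheses, under which the drift can be used exactly as it is given.

\begin{assumption}\label{ass:geom}
The coefficient $\sigma$ satisfies Assumption \ref{ass:main} (i). Every point of $[0,T]\times\R^d$ has a relatively open neighborhood $I\times B$, with $I$ an interval and $B$ a ball, on which $\mu$ is a finite sum of functions of the form
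\[
b\big(t,x,F(t,x)\big)\,.
\]
For each summand there are integers $q,n\ge0$, a constant $L\ge1$ and Borel maps
\[
b\colon I\times B\times\R^q\to\R^d\,,\qquad F\colon I\times B\to\R^q\,,\qquad f_1,\dots,f_n\colon I\times B\to\R\,,
\]
such that $|b|\le L$ and, for every $t\in I$:
\begin{enumerate}
\item[(i)] $F(t,\cdot)$ is differentiable, $DF(t,\cdot)$ is $L$-Lipschitz and bounded by $L$, and we have $|(DF\,\sigma)^\top\xi|\ge|\xi|/L$ on $B$ for all $\xi\in\R^q$;
\item[(ii)] each $f_l(t,\cdot)$ is $L$-Lipschitz, and there is $w_l(t)\in\R^m$ with $|w_l(t)|\le L$ and
\[
\nabla f_l(t,x)\cdot\sigma(t,x)w_l(t)\ge1\qquad\text{for almost every }x\in B\,;
\]
\item[(iii)] $|b(t,x,u)-b(t,y,u)|\le L|x-y|$ for all $u$, whenever the segment from $x$ to $y$ does not meet $\Theta_t=\bigcup_l\{f_l(t,\cdot)=0\}$.
\end{enumerate}
\end{assumption}

\begin{remark}
Item (ii) says that each hypersurface is crossed transversally by some combination of the diffusion vector fields. Different hypersurfaces may use different combinations, and nothing is assumed about their intersections. For a fixed $C^1$ hypersurface $\{f=0\}$ and time-independent $\sigma$, (ii) holds near every point at which $\sigma^\top\nabla f\ne0$: take for $w$ a multiple of $\sigma^\top\nabla f$ at that point. No regularity of $b$ in $t$ or $u$ is required.
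\end{remark}

\begin{theorem}\label{thm:geom}
Under Assumption \ref{ass:geom}, Assumption \ref{ass:main} holds and $\mu$ is precise. Hence \eqref{eq:SDE} has a unique maximal local solution, which is global if $\mu$ and $\sigma$ grow at most linearly.
\end{theorem}

\begin{proof}
Being Lipschitz modulo $\sigma$ and being precise are linear properties. By a partition of unity it suffices to prove both for $\nu=\chi\,b(t,x,F(t,x))$, where $b$ is real-valued and $\chi\ge0$ is smooth with compact support in $I\times B$. For fixed $t$ write $[\varphi]=\int(|\varphi|+|\sigma^\top\nabla\varphi|)$.\\

\underline{Step 1: a trace inequality.} Let $\ell_\eps=1+\eps^{-1}\sum_l1_{\{|f_l|<\eps\}}$. Then, uniformly in $\eps>0$ and $t$,
\begin{equation}\label{eq:trace}
\int\ell_\eps\,\chi|\varphi|\le C[\varphi]\,,\qquad\varphi\in C_c^\infty(\R^d)\,.
\end{equation}
Indeed, with $H(r)=\max(-1,\min(1,r))$, item (ii) gives
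\[
\frac1\eps\int_{\{|f_l|<\eps\}}\chi|\varphi|\le\int\chi|\varphi|\,\sigma w_l\cdot\nabla\big(H(f_l/\eps)\big)=-\int H(f_l/\eps)\dv\big(\chi|\varphi|\sigma w_l\big)\le C[\varphi]\,.
\]

\underline{Step 2: regular functions.} Let $c(t,x,u)$ be Borel with $|c|\le L$. Assume that $c$ is either $C^1$ in $(x,u)$, or Lipschitz in $x$ and independent of $u$. Assume also that $|\nabla_xc|\le C\ell_\eps$ on $\supp\chi$ for some $\eps$. We claim that $\chi g$, where $g=c(t,x,F(t,x))$, is Lipschitz modulo $\sigma$ on $\R^d$ with a constant independent of $c$ and $\eps$.

Put $A=DF\,\sigma$ and $U_k=\sigma A^\top(AA^\top)^{-1}\partial_kF$, with $U_k=0$ if $q=0$. By (i), $U_k$ is $\sigma$ times a bounded Lipschitz vector, and $DF\,U_k=\partial_kF$. The chain rule gives $\partial_kg=U_k\cdot\nabla g+(e_k-U_k)\cdot\nabla_xc$. Therefore
\[
\int\chi g\,\partial_k\varphi=-\int g\varphi\,\partial_k\chi+\int g\dv(\chi\varphi U_k)-\int\chi\varphi\,(e_k-U_k)\cdot\nabla_xc\,.
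\]
Each term is bounded by $C[\varphi]$, the last one by \eqref{eq:trace}.\\

\underline{Step 3: negligible sets.} The set $\{f_l=0\}$ is Lebesgue null, because $\nabla f_l=0$ a.e.\ on it, while $\nabla f_l\ne0$ a.e.\ by (ii). Apply Step 2 to $c=(1-|f_l|/\eps)^+$ and let $\eps\to0$. By Lemma \ref{lem:closure} (b), $\{\chi>0,\ f_l=0\}$ is negligible.

Let $q\ge1$, let $N\subseteq I\times\R^q$ be a Borel null set, and put
\[
N'=\{(t,x):\chi(t,x)>0,\ (t,F(t,x))\in N\}\,.
\]
This set is Lebesgue null, since $F(t,\cdot)$ is a submersion. If $N$ is compact, choose smooth $c_j(t,u)\in[0,1]$ converging pointwise to $1_N$. Step 2 and Lemma \ref{lem:closure} (b) show that $N'$ is negligible. The same follows for general $N$, because for each stopped $\sigma$-process the finite Borel measure $N\mapsto\E\int_0^\zeta1_{N'}(t,Z_t)\,dt$ is inner regular.\\

\underline{Step 4: approximation.} For large $j$ and $\eps=1/j$, let $b^j$ be the convolution of $b$ in $(x,u)$ with $\rho_\eps\otimes\rho'_\eps$, where $\rho'$ is a mollifier on $\R^q$. If $|f_l(t,x)|\ge2L\eps$ for all $l$, then $B_{2\eps}(x)$ does not meet $\Theta_t$, so $|\nabla_xb^j|\le L$ by (iii). Otherwise $|\nabla_xb^j|\le C/\eps$. Thus $|\nabla_xb^j|\le C\ell_{2L\eps}$, and Step 2 applies to $\nu^j=\chi\,b^j(t,x,F(t,x))$.

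Let $N$ be the set of $(t,u)$ such that $(b(t,y,\cdot)*\rho'_{1/j})(u)$ fails to converge to $b(t,y,u)$ for some rational point $y\in B$. It is a Borel null set, and we take it to be empty if $q=0$. If $x\notin\Theta_t$ and $(t,u)\notin N$, then (iii) gives, for all rational $y$ close to $x$,
\[
\limsup_j|b^j(t,x,u)-b(t,x,u)|\le2L|x-y|\,.
\]
Hence $b^j(t,x,u)\to b(t,x,u)$. By Step 3, $\nu^j\to\nu$ outside a set that is both Lebesgue null and negligible. Lemma \ref{lem:closure} (a) shows that $\nu$ has the two required properties. The remaining assertions follow from Theorems \ref{thm:main} and \ref{thm:global}.
\end{proof}

\begin{remark}
The case $q=0$, $n\le1$ with a smooth hypersurface contains the existence and uniqueness of maximal local solutions in \cite[Theorems 3.2 and 3.6]{LST} and the global result \cite[Theorem 3.3]{LST}. It also contains \cite[Theorem 1]{MRY}, whose hypotheses imply linear growth by \cite[Lemma 1]{MRY}. The case $n=0$, $F(t,x)=x$ is the theorem of \cite{Z74,V81} for Lipschitz $\sigma$. The case $n=0$ with $F$ a coordinate projection is the setting of \cite{V84}, with Lipschitz instead of $C^2$ dependence on the degenerate variables.

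Assumption \ref{ass:main} also admits drifts for which no geometric description is given. For instance, if $\sigma=e_1$, then $\mu=\partial_1\Phi$ satisfies \eqref{eq:H} for every Lipschitz map $\Phi\colon\R^d\to\R^d$, since $\int\partial_1\Phi\,\partial_k\varphi=\int\partial_k\Phi\,\partial_1\varphi$. We have made no attempt to optimize the exponent $1/16$ in Theorem \ref{thm:compact}.
\end{remark}

\section{Examples}
\label{sec:Example}

We start with the dividend problem under partial information that motivated \cite{LST}.

\begin{example}
For constants $s>0$ and $\theta_1<\theta_2$ put $v(y)=s^{-1}\big((\theta_2-y)(y-\theta_1)\big)^+$ and consider
\[
dX^1_t=\big(X^2_t-\pi(t,X_t)\big)dt+s\,dW_t\,,\qquad dX^2_t=v(X^2_t)\,dW_t\,.
\]
Here $X^1$ is the firm value, $X^2$ estimates its drift, and $\pi$ is the dividend rate. Let $\beta_1,\dots,\beta_n$ be thresholds $\beta_l(t,y)$ that are Borel in $t$, Lipschitz in $y$ uniformly in $t$, and satisfy $s-v\,\partial_y\beta_l\ge c>0$ a.e. The last condition is automatic if $\beta_l$ is non-increasing in $y$.

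Let $\pi(t,x)$ be any function of the $n$ indicators $1_{\{x_1\ge\beta_l(t,x_2)\}}$. Theorem \ref{thm:geom} with $f_l=x_1-\beta_l$ gives a unique global solution. So band strategies are admissible even if their thresholds have kinks, touch, cross, or jump in time. If $\partial_y\beta_1$ is also Lipschitz in $y$, uniformly in $t$, then $F=x_1-\beta_1$ shows that every bounded Borel function of $(t,x_1-\beta_1(t,x_2))$ is an admissible rate.
\end{example}

\begin{example}
Let $d$ particles be driven by one common Brownian motion,
\[
dX^i_t=g_{\operatorname{rank}_i(X_t)}\,dt+v_i\,dW_t\,,\qquad i=1,\dots,d\,,
\]
where $g_1,\dots,g_d$ are constants, the $v_i$ are pairwise distinct, and ties in the ranking are broken by index. The noise has rank one, and the drift jumps along the intersecting hyperplanes $\{x_i=x_j\}$. Each of them is transversal to $(v_1,\dots,v_d)^\top$. By Theorem \ref{thm:geom} there is a unique global solution from every starting point, including those at which all particles coincide.
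\end{example}

Transversality cannot simply be dropped: \cite[Section 4]{LST} contains an equation with a jump parallel to the noise that has no solution. It may, however, fail where the jump is small.

\begin{example}\label{ex:tangent}
Let $\sigma$, $\mu^+$, $\mu^-$ and $\nabla f$ be locally Lipschitz and independent of time. Let $\mu=\mu^+$ on $\{f>0\}$ and $\mu=\mu^-$ on $\{f\le0\}$, and assume that, locally,
\begin{equation}\label{eq:tangent}
|\mu^+-\mu^-|\le C\big(|\sigma^\top\nabla f|^2+|f|\big)\,.
\end{equation}
Then \eqref{eq:SDE} has a unique maximal local solution. If $\nabla f\neq0$ on $\{f=0\}$, then \eqref{eq:tangent} amounts to $|\mu^+-\mu^-|\le C|\sigma^\top n|^2$ locally on this hypersurface, that is, to a local bound on $\alpha$ in \eqref{eq:alpha}.
\end{example}

\begin{proof}
Let $0\le\chi\in C_c^\infty(\R^d)$, $H_j(r)=\min(1,jr^+)$ and $\nu^j=\chi\big(\mu^-+H_j(f)(\mu^+-\mu^-)\big)$. Then $\nu^j\to\chi\mu$ everywhere. The field $U=\sigma\sigma^\top\nabla f$ is locally Lipschitz, and \eqref{eq:tangent} gives
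\[
|\nabla\nu^j|\le C+C\chi\,j1_{\{0<f<1/j\}}|\sigma^\top\nabla f|^2=C+C\chi\,U\cdot\nabla\big(H_j(f)\big)\quad\text{a.e.}
\]
Multiply by $|\varphi|$ and integrate by parts as in the proof of \eqref{eq:trace}. This shows that the $\nu^j$ are Lipschitz modulo $\sigma$ with a common constant. By Lemma \ref{lem:closure}, $\chi\mu$ is Lipschitz modulo $\sigma$ and precise. As $\chi$ was arbitrary, Theorem \ref{thm:main} applies.
\end{proof}

Finally we return to the system from the introduction. It shows that in Assumption \ref{ass:geom} (ii) the Lipschitz continuity of $f_l$ cannot be replaced by H\"older continuity of any order less than one.

\begin{example}
Let $T=1$. For $\gamma\ge1$, system \eqref{eq:cusp} has a unique solution. For $0<\gamma<1$ it has two strong solutions with different laws.
\end{example}

\begin{proof}
The drift is locally constant off the zero sets of $f_1=x_1$ and $f_2=x_1-|x_2|^\gamma$, and $\nabla f_l\cdot\sigma=1$ a.e. For $\gamma\ge1$ both functions are locally Lipschitz, and Theorem \ref{thm:geom} applies.

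Let $\gamma<1$. One solution is $(W,0)$. For another, define adapted non-decreasing processes by
\[
y^0\equiv1\,,\qquad y^{j+1}_t=\int_0^t1_{\{0<W_r\le(y^j_r)^\gamma\}}\,dr\,.
\]
They decrease in $j$ to a limit $y$. The integrand is right-continuous in $y^j_r$, so $(W,y)$ solves \eqref{eq:cusp}. It remains to show that $y_1>0$ a.s.

Let $\Lambda_t(a)$ be the local time of $W$. Almost surely $\Lambda_1(0)>0$, and there is a finite random $\Xi$ with $|\Lambda_t(a)-\Lambda_t(0)|\le\Xi a^{1/3}$ for $a,t\in[0,1]$, see \cite[Chapter VI, \S\S1--2]{RY}. Fix $0<\lambda<\min(\gamma/3,1-\gamma)$ and put
\[
\tau_k=\inf\{t:\Lambda_t(0)=2^{-k\lambda}\}\,,\qquad r_k=2^{-(k+1)\gamma}\,.
\]
For all $k$ larger than some random $k_0$ we have $\tau_k\le1$ and, by the occupation times formula,
\[
\int_{\tau_{k+1}}^{\tau_k}1_{\{0<W_r\le r_k\}}\,dr\ge r_k\Big((1-2^{-\lambda})2^{-k\lambda}-2\Xi r_k^{1/3}\Big)\ge2^{-k}\,.
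\]
Thus $y^j_{\tau_{k+1}}\ge2^{-(k+1)}$ implies $y^{j+1}_{\tau_k}\ge2^{-k}$. By induction on $j$ we get $y^j_{\tau_k}\ge2^{-k}$ for all $j$ and all $k>k_0$. Hence $y_1>0$.
\end{proof}

\appendix

\section{Proof of the flow estimate}\label{sec:app}

We work in the compact case and fix $\delta\in(0,1]$. Let $\eps\in(0,\delta]$, and let $\tau$ be a time at which Lemma \ref{lem:comm} applies to all components of $\mu$. We call
\[
\beta=\mu_\delta(\tau,\cdot)\,,\qquad S=\sigma_\eps(\tau,\cdot)
\]
a \emph{frozen pair}. Frozen pairs are smooth, independent of time, and vanish outside a fixed ball $B_{R_1}$. They satisfy $|S|+|\nabla S|\le C$ and $|S-\sigma(\tau,\cdot)|\le C\delta$. Let $S_1,\dots,S_m$ be the columns of $S$, and put
\[
V_j=S_j\cdot\nabla\,,\qquad\cL=\beta\cdot\nabla+\frac12\sum_{i,k}(SS^\top)_{ik}\,\partial_i\partial_k\,.
\]
No constant below depends on $\delta$, $\eps$ or $\tau$, unless we say so.

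\begin{lemma}\label{lem:parts}
For every frozen pair, all $i,k$ and all $w\in C_c^\infty(\R^d)$,
\[
\Big|\int w\,\partial_k\beta_i\Big|+\Big|\int\cL w\Big|\le C\int\Big(|w|+\sum_j|V_jw|\Big)\,.
\]
\end{lemma}

\begin{proof}
For bounded smooth $G$ we have
\begin{equation}\label{eq:parts}
\Big|\int w\,V_jG\Big|=\Big|\int G\,(V_jw+w\dv S_j)\Big|\le C\sup|G|\int\big(|w|+|V_jw|\big)\,.
\end{equation}
Apply Lemma \ref{lem:comm} with $\kappa=\rho$ and, at the point $x$, with $\Sigma=S(x)$. It gives $|\partial_k\beta_i-\sum_jV_jG_j|\le C$ with $|G_j|\le C$. So \eqref{eq:parts} bounds the first term.

Next, $\int\cL w=\int w\big(\frac12\sum_{i,k}\partial_i\partial_k(SS^\top)_{ik}-\dv\beta\big)$. The part with $\dv\beta$ has just been estimated. By the product rule,
\[
\sum_{i,k}\partial_i\partial_k(SS^\top)_{ik}=\sum_j\Big(2V_j(\dv S_j)+(\dv S_j)^2+\tr\big((DS_j)^2\big)\Big)\,.
\]
The last two summands are bounded, and the first is covered by \eqref{eq:parts} with $G=\dv S_j$.
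\end{proof}

We use the standard theory of stochastic flows \cite[Chapter 4]{Kunita}. An SDE with smooth, compactly supported coefficients generates a flow $\phi_t$ of smooth diffeomorphisms. Its derivatives have moments of all orders, locally uniformly in $(t,x)$, and $J_t=D\phi_t(x)$ solves the linearized equation. For a frozen pair this equation is
\[
dJ_t=D\beta(\phi_t)J_t\,dt+\sum_jDS_j(\phi_t)J_t\,dW^j_t\,.
\]
The flow fixes all points outside $B_{R_1}$ and hence maps $B_{R_1}$ onto itself.

Fix an even integer $p>d$. Let $\cP$ be the finite-dimensional space of homogeneous polynomials of degree $p$ in $v\in\R^d$, with any scalar product. For $u\in C_c^\infty(\R^d;\cP)$ define
\[
(P_tu)(x,v)=\E\,u\big(\phi_t(x),J_t(x)v\big)\,.
\]
By the facts just recalled, the chain rule and the independence of increments, $(P_t)$ is a semigroup on $C_c^\infty(\R^d;\cP)$.

\begin{lemma}\label{lem:energy}
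For every frozen pair, $\|P_tu\|_{L^2(\R^d;\cP)}\le e^{Ct}\|u\|_{L^2(\R^d;\cP)}$, where $C$ may depend on $p$.
\end{lemma}

\begin{proof}
It\^o's formula for $(\phi_t,J_tv)$ and the semigroup property give $\partial_tP_tu=P_t\cA u=\cA P_tu$, where
\[
\cA u=\cL u+(D\beta\,v)\cdot\nabla_vu+\sum_j(DS_jv)\cdot\nabla_v(V_ju)+\frac12\sum_j(DS_jv)^\top\nabla_v^2u\,(DS_jv)\,.
\]
The operators $E_{ik}=v_k\partial_{v_i}$ and $v_kv_l\partial_{v_i}\partial_{v_{i'}}$ are linear maps of $\cP$ into itself. Therefore
\[
\cA u=\cL u+\sum_{i,k}\partial_k\beta_i\,E_{ik}u+\sum_jA_jV_ju+A_0u\,,
\]
where $A_0(x),\dots,A_m(x)$ are linear maps of $\cP$ with norm at most $C$. Write $|Vu|^2=\sum_j|V_ju|^2$. From $2\langle u,\cL u\rangle=\cL|u|^2-|Vu|^2$ we get
\[
2\int\langle u,\cA u\rangle\le-\int|Vu|^2+\int\cL|u|^2+2\sum_{i,k}\int\langle u,E_{ik}u\rangle\,\partial_k\beta_i+C\int\big(|u||Vu|+|u|^2\big)\,.
\]
Apply Lemma \ref{lem:parts} to $w=|u|^2$ and to $w=\langle u,E_{ik}u\rangle$. In both cases $|w|\le C|u|^2$ and $|V_jw|\le C|u||Vu|$. Hence
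\[
2\int\langle u,\cA u\rangle\le-\int|Vu|^2+C\int\big(|u||Vu|+|u|^2\big)\le C\int|u|^2\,.
\]
Using this for $P_tu$ in place of $u$, we conclude by Gronwall's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
Choose the even integer $p$ so large that $1-d/p\ge\gamma$. Suppose first that $[s,t]$ is divided into finitely many intervals, on each of which the coefficients are a frozen pair. Let $\phi$ be the flow from $s$ to $t$. The map $u\mapsto\E\,u(\phi(x),D\phi(x)v)$ is a composition of operators from Lemma \ref{lem:energy}, so its norm on $L^2$ is at most $e^{CT}$.

Take $u(x,v)=\chi(x)|v|^p$, where $\chi\in C_c^\infty(\R^d)$ equals $1$ on $B_{R_1}$. Since $\phi$ preserves $B_{R_1}$, evaluation at $v=e_k$ gives
\[
\int_{B_{R_1}}\big(\E|D\phi(x)e_k|^p\big)^2dx\le C\,.
\]
Outside $B_{R_1}$ we have $D\phi=I$. Thus $\E\int_{B_2(x)}|D\phi|^p\le C$ for all $x$, and Morrey's inequality yields
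\[
\|\phi(x)-\phi(y)\|_p\le C|x-y|^{1-d/p}\qquad\text{for }|x-y|\le1\,.
\]
For $|x-y|>1$ we divide the segment into pieces of length at most one. This proves the asserted estimate for $\phi$.

For fixed $\eps$, the map $\tau\mapsto(\mu_\delta(\tau,\cdot),\sigma_\eps(\tau,\cdot))$ is bounded and measurable with values in the separable space of continuous functions on $\overline{B_{R_1}}$. By Lusin's theorem it is the limit in $L^2(ds)$ of step functions whose values are frozen pairs. Moreover, $\sigma_\eps\to\sigma$ uniformly as $\eps\to0$. So we can choose step coefficients as above that converge to $(\mu_\delta,\sigma)$ in $L^2([s,t];C(\overline{B_{R_1}}))$. All of them are Lipschitz in $x$ with constant $C/\delta$, and $\delta$ is fixed. By Gronwall's lemma the corresponding solutions converge to $X^\delta_{s,t}(x)$ in $L^2(\Omega)$ for every $x$. The estimate passes to the limit with the same constant, which does not depend on $\delta$.
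\end{proof}

\end{document}
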